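# Gluing Grim Reapers with the maximum principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Angenent and You proved that every finite chain of Grim Reapers with matching asymptotes is the backward limit of an ancient solution of curve shortening with bounded total curvature. We give a short proof that treats all chains at once. Its core is two applications of the maximum principle for the heat equation along the curve.

## 1. Introduction

Let $n\ge1$. Fix heights $a_0,\dots,a_n$ with $a_k\ne a_{k-1}$, and real shifts $C_1,\dots,C_n$. Put
$$v_k=\frac{\pi}{|a_k-a_{k-1}|},\qquad V=\max_k v_k,\qquad \mu=\min_k v_k^2 .$$
The $k$-th Grim Reaper lies between the lines $y=a_{k-1}$ and $y=a_k$ and is given by
$$\mathcal G_k(t):\qquad x-C_k=(-1)^k\Big(v_kt-\frac1{v_k}\log\sin\big(v_k|y-a_{k-1}|\big)\Big).$$

**Theorem.** *There are $T\in\mathbb R$ and a smooth solution $(\mathcal C_t)_{t\le T}$ of curve shortening, consisting of complete noncompact immersed curves of uniformly bounded curvature, with the following properties.*

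**(a)** *$\mathcal C_t$ crosses the $y$-axis at successive points $P_0(t),\dots,P_n(t)$ of the curve and meets it nowhere else. The crossings are transversal, and $|P_k(t)-(0,a_k)|\le ce^{\mu t}$.*

**(b)** *The arc $P_{k-1}(t)P_k(t)$ converges to $\mathcal G_k(t)$ as $t\to-\infty$. More precisely, there are arclength parametrizations $\gamma$ of the arc and $\hat\gamma$ of $\mathcal G_k(t)$ such that, on the whole arc,*
$$|\partial_s^m(\gamma-\hat\gamma)|\le c_{m,\delta}\,e^{\delta t}\qquad(m\ge0,\ 0<\delta<\mu).$$

**(c)** *The two ends are graphs over half-lines, asymptotic to $y=a_0$ and $y=a_n$.*

**(d)** *$\int_{\mathcal C_t}|\kappa|\,ds\le n\pi$ for all $t$.*

**(e)** *If the differences $a_k-a_{k-1}$ alternate in sign, then $\kappa$ never vanishes.*

**(f)** *If $a_0<\dots<a_n$, then the solution extends to all $t\in\mathbb R$ as a graph over $a_0<y<a_n$.*

*If $n$ is even and $a_n=a_0$, there is also a solution consisting of closed curves, with $P_n=P_0$, that satisfies* (a), (b), (d) *and* (e).

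### Previous work

The existence theorem, including the convex and embedded cases (e) and (f), is due to Angenent and You [AY]; see also [Y]. Their compact solutions with $n+1$ arcs are our closed solutions with $n+1$ in place of $n$. As in their construction, the final time depends on the data, since a time translation changes the $C_k$. Choi, Seo, Su and Zhao [CSSZ] have since shown that the graphical solutions of [AY] are the only embedded ancient flows of finite entropy besides lines, circles, paper clips and Grim Reapers.

The only proof of the existence theorem known to me is that of [AY]. It has three stages.

1. Convex chains are obtained by flowing curves with corners. This uses the local shape of the flow at a corner, an area counted with multiplicity, and Grayson's description of nearly singular curves.
2. Embedded chains are obtained from Grim Reaper barriers, a second area estimate, interior gradient estimates, and convexity of the tips.
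3. General chains are split into maximal convex runs. The solutions from the first stage then serve as barriers in a repetition of the second.

### What is new

The contribution of this paper is the proof. We keep the outer scheme of [AY]: glue the Grim Reapers with a cutoff at time $t_0$, run the flow, and let $t_0\to-\infty$. The difficulty is to find estimates independent of $t_0$. We obtain them for every chain by the following argument, in which $\theta$ is the tangent angle.

1. While the tips are far from the $y$-axis, an explicit supersolution of the heat equation determines $y$ and $\theta$ at the crossings, up to exponentially small errors.
2. Between two crossings, a function of the form $\theta\pm v_ky+\text{const}$ solves the heat equation and has small boundary values. Hence it is small.
3. Its derivative $\kappa\pm v_k\sin\theta$ is then small too. This bounds the curvature and fixes the speed of the tips, which therefore stay far from the axis.

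The maximum principle is applied only to functions on one curve, so self-intersections and inflection points play no role. There are no cases, corners, area estimates, interior gradient estimates or singularity analysis. The convergence of all derivatives on whole arcs in (b), and the constant $n\pi$ in (d), come out of the same argument.

It is well known in Lagrangian mean curvature flow that the angle of a translator is an affine function of a coordinate [JLT]. Lotay, Schulze and Székelyhidi [LSS] combined this with the heat equation to recognize translators among ancient flows. Here we use that idea for gluing. The words *sheet* and *finger* are borrowed from [CSSZ].

## 2. Preliminaries

We parametrize flows $\gamma(u,t)=(x,y)$, $u\in\mathbb R$, so that $\gamma_t=\gamma_{ss}$. Closed curves are periodic in $u$. Write $\gamma_s=(\cos\theta,\sin\theta)$ with $\theta$ continuous and real valued, and put $\kappa=\theta_s$ and $\Box=\partial_t-\partial_s^2$. Then $x_t=x_{ss}=-\kappa\sin\theta$, and the standard evolution equations [GH] are
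$$\Box x=\Box y=\Box\theta=0,\qquad \partial_t\,ds=-\kappa^2ds,\qquad \Box(f_s)=(\Box f)_s+\kappa^2f_s. \tag{1}$$

Besides the maximum principle, the construction uses three standard facts.

**(F1)** *A smooth closed immersed curve has a smooth flow, which continues as long as the curvature stays bounded* [GH, A].

**(F2)** *If $|\kappa|\le K$ along a closed flow, then $\kappa_m=\partial_s^m\kappa$ is bounded in terms of $K$, $m$ and the initial bounds for $\kappa_1,\dots,\kappa_m$, independently of the length of the time interval.*

Indeed, for $m\ge1$, (1) shows that $\Box\kappa_m-(m+3)\kappa^2\kappa_m$ is a polynomial in $\kappa_0,\dots,\kappa_{m-1}$. If these are bounded and $A$ is large, then $f=\kappa_m^2+A\kappa_{m-1}^2$ satisfies $\Box f\le c-f$. So $f$ is bounded, and (F2) follows by induction.

**(F3)** *On an interval of length one, $\|f^{(m)}\|_\infty\le c_l\|f\|_\infty^{1-m/l}\|f\|_{C^l}^{m/l}$ for $0\le m<l$.* This is the Landau–Kolmogorov interpolation inequality.

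### Two functions

Put
$$\omega_k=(-1)^{k-1}v_k,\qquad \theta_0=0,\qquad \theta_k=\theta_{k-1}+\omega_k(a_k-a_{k-1}).$$
Thus $\theta_k=\theta_{k-1}\pm\pi$ and $\cos\theta_k=(-1)^k$. Along any flow define
$$E_k=\exp\big(\omega_k(x-C_k)+\omega_k^2t\big),$$
$$w_k=(\theta-\theta_k)-\omega_k(y-a_k)=(\theta-\theta_{k-1})-\omega_k(y-a_{k-1}). \tag{2}$$
By (1),
$$\Box w_k=0,\qquad \Box E_k=\omega_k^2(1-x_s^2)E_k\ge0. \tag{3}$$

The equation of $\mathcal G_k(t)$ can be written $E_k=|\sin(\omega_k(y-a_k))|$. Differentiating it gives $\theta\equiv\omega_k(y-a_k)$ modulo $\pi$. Orient $\mathcal G_k$ from the asymptote $y=a_{k-1}$ to the asymptote $y=a_k$. It sets out in the horizontal direction in which $E_k$ increases, which has angle $\theta_{k-1}$. We may therefore choose its tangent angle so that
$$w_k=0\quad\text{and hence}\quad\kappa=\omega_k\sin\theta\qquad\text{on }\mathcal G_k(t). \tag{4}$$
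At the *tip* of $\mathcal G_k(t)$,
$$E_k=1,\qquad y=\tfrac12(a_{k-1}+a_k),\qquad\theta=\tfrac12(\theta_{k-1}+\theta_k). \tag{5}$$
The tip divides $\mathcal G_k(t)$ into two halves. On the half asymptotic to $y=a_i$, where $i\in\{k-1,k\}$,
$$|\theta-\theta_i|=v_k|y-a_i|=\arcsin E_k\le\tfrac\pi2E_k. \tag{6}$$

## 3. Uniform estimates

In this section the chain is closed: $n$ is even and $a_n=a_0$. Extend $a_k$, $C_k$, $v_k$ and $\omega_k$ periodically to $k\in\mathbb Z$, and extend $\theta_k$ by its recursion. Fix $b\ge0$ such that
$$\omega_kC_k\ge-b\qquad\text{for all }k.$$

**Conventions.** Unless stated otherwise, constants depend on the data only through the heights and $b$. They never depend on $t_0$ or $T$. The time $T<0$ also depends only on the heights and $b$, and we decrease it finitely many times.

We write $f\simeq g$ if $|f-g|\le c_\delta e^{\delta t}$ for every $\delta\in(0,\mu)$. The relation $f\simeq0$ is preserved by multiplication by powers of $|t|$ and by integration from $t_0$ to $t$. By (F3), if $f\simeq0$ on arcs of length at least one and each $\partial_s^lf$ is bounded by a constant, then $\partial_s^mf\simeq0$ for every $m$.

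In the strip $|x|\le1$ we have
$$E_k\le\varepsilon(t):=e^{V+b+\mu t}. \tag{7}$$
We require $\varepsilon(T)<\frac12$. Then, for $t\le T$, any point where $E_k\ge\frac12$ satisfies $(-1)^{k-1}x>1$.

### The initial curve

Let $t_0<T$. The tips of $\mathcal G_k(t_0)$ and $\mathcal G_{k+1}(t_0)$ lie on opposite sides of the strip. Their halves asymptotic to $y=a_k$ cross the strip as graphs. We join the two tips by following $\mathcal G_k(t_0)$ up to the strip, interpolating between the two graphs with a fixed cutoff function of $x$, and then following $\mathcal G_{k+1}(t_0)$. Doing this for every $k$ gives a smooth closed immersed curve.

Let $q_k$ be the parameter value of the $k$-th tip. We call $S_k=[q_k,q_{k+1}]$ a *sheet*. These parameter intervals stay fixed in time.

By (6) and (7), the interpolated graph $y=f(x)$ satisfies $|\partial_x^m(f-a_k)|\le c_m(E_k+E_{k+1})$ for all $m\ge0$. Its angle $\theta_k+\arctan f'$ joins the angles chosen in (4) continuously. Hence, for $T$ sufficiently negative, the initial curve has $|\kappa|\le V$ and $|\partial_s^m\kappa|\le c_m$, and
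$$|y-a_k|+|\theta-\theta_k|\le c\,(E_k+E_{k+1})\qquad\text{on }S_k\text{ at time }t_0. \tag{8}$$
Let $\gamma$ be the flow that starts from this curve at time $t_0$.

**Proposition 1.** *If $T$ is sufficiently negative, then for every $t_0<T$ the flow exists on $[t_0,T]$ and satisfies the following.*

1. *Each $\partial_s^m\kappa$ is bounded by a constant, and $E_k(q_k,t)\ge\frac12$.*
2. *There is a constant $M$, with $2M\varepsilon(T)\le1$, such that*
$$|y-a_k|+|\theta-\theta_k|\le M(E_k+E_{k+1})\qquad\text{on }S_k. \tag{9}$$
*Moreover, $|x_s|\ge\frac12$ wherever $|x|\le1$, and $x$ has exactly one zero $p_k(t)$ in $S_k$.*
3. *On the* finger *$F_k(t)=[p_{k-1}(t),p_k(t)]$,*
$$w_k\simeq0\qquad\text{and}\qquad\kappa\simeq\omega_k\sin\theta. \tag{10}$$

*Proof.* Consider the conditions
$$|\kappa|\le V+1,\qquad |w_k(q_k,t)|\le1,\qquad E_k(q_k,t)\ge\tfrac12\qquad\text{for all }k. \tag{H}$$
They are periodic in $k$ and hold strictly at time $t_0$. Suppose they hold on $[t_0,t_1]$, where $t_1\le T$. We show that the conclusions of the proposition hold on this interval, and that (H) holds strictly there. By (F1) and continuity, this proves the proposition. Item 1 follows at once from (H) and (F2).

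*Step 1: the sheets.* By the maximum principle, $\min_i a_i\le y\le\max_i a_i$. So (2) and (H) bound $|y-a_k|+|\theta-\theta_k|$ by a constant at both endpoints of $S_k$. At those points $E_k+E_{k+1}\ge\frac12$. Together with (8), this gives (9) on the parabolic boundary of $S_k\times[t_0,t_1]$, for some constant $M$. The four functions
$$M(E_k+E_{k+1})\pm(y-a_k)\pm(\theta-\theta_k)$$
are supersolutions of the heat equation by (1) and (3). Hence (9) holds throughout.

Choose $T$ so that $2M\varepsilon(T)\le1$. At points of $S_k$ in the strip we then have $|\theta-\theta_k|\le1$, so $(-1)^kx_s\ge\cos1>\frac12$. By (H), the endpoints of $S_k$ lie on opposite sides of the strip. Therefore $x$ has exactly one zero $p_k(t)$ in $S_k$, and this zero depends smoothly on $t$. The fingers cover the curve. The finger $F_k(t)$ contains $q_k$, so it has length at least two.

*Step 2: the fingers.* By (2), (7) and (9), we have $|w_k|\le ce^{\mu t}$ at the points of $F_k(t)$ in the strip, in particular at both endpoints. At time $t_0$, the function $w_k$ vanishes on the rest of the finger by (4). Since $\Box w_k=0$, the maximum principle gives
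$$|w_k|\le ce^{\mu t}\qquad\text{on }F_k(t).$$
All $s$-derivatives of $w_k$ are bounded by item 1. Hence $\kappa-\omega_k\sin\theta=\partial_sw_k\simeq0$, which proves (10).

*Step 3: improving* (H). For $T$ sufficiently negative, (10) gives $|\kappa|<V+1$ and $|w_k(q_k,t)|<1$. It also gives, on $F_k(t)$,
$$\partial_t\log E_k=\omega_k^2-\omega_k\kappa\sin\theta\simeq\omega_k^2\cos^2\theta\ge0. \tag{11}$$
Since $E_k(q_k,t_0)=1$, integration yields $\log E_k(q_k,t)\ge-ce^{\mu t/2}$. So $E_k(q_k,t)>\frac12$ for $T$ sufficiently negative. ∎

It remains to integrate the approximate Grim Reaper equation (10).

**Proposition 2.** *If $T$ is sufficiently negative, the finger $F_k(t)$ has length at most $c(1+|t|)$. For suitable arclength parametrizations $\gamma$ of the finger and $\hat\gamma$ of $\mathcal G_k(t)$, we have $\partial_s^m\gamma\simeq\partial_s^m\hat\gamma$ for every $m\ge0$. Here the constants, but not $T$, may also depend on the single shift $C_k$.*

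*Proof.* *The tip.* By (10),
$$x_{ss}\simeq-\omega_k\sin^2\theta\qquad\text{on }F_k(t). \tag{12}$$
So, for $T$ sufficiently negative, every critical point of $\omega_kx$ on $F_k(t)$ is a nondegenerate maximum. Thus there is at most one. Along the finger, $\theta$ runs from within $1$ of $\theta_{k-1}$ to within $1$ of $\theta_k$. Hence there is exactly one critical point $r(t)$, and there $\theta=\frac12(\theta_{k-1}+\theta_k)$. It depends smoothly on $t$, and $r(t_0)=q_k$.

Since $x_s=\cos\theta=0$ at $r(t)$, (11) gives $\frac d{dt}\log E_k(r(t),t)\simeq0$. Integrating, and using $w_k\simeq0$, we get
$$\log E_k\simeq0,\qquad y\simeq\tfrac12(a_{k-1}+a_k)\qquad\text{at }r(t).$$
Measure arclength from $r(t)$ on the finger, and from the tip on $\mathcal G_k(t)$. Let $\hat\theta$ be the angle of $\hat\gamma$. Comparison with (5) gives
$$\gamma(0)\simeq\hat\gamma(0),\qquad\theta(0)=\hat\theta(0).$$

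*The length.* We have $1\le|x_s|+\sin^2\theta$. So (12) gives $\frac12\le|x_s|-x_{ss}/\omega_k$ for $T$ sufficiently negative. Integrating over the finger bounds its length by $4|x(r(t),t)|+4/v_k$. This is at most $c(1+|t|)$, where from now on constants may depend on $C_k$.

*The shape.* The two angles satisfy
$$\theta_s=\omega_k\sin\theta+\partial_sw_k,\qquad\hat\theta_s=\omega_k\sin\hat\theta.$$
For $s>0$ neither curve has a vertical tangent, so both angles lie in $(\theta_k-\frac\pi2,\theta_k+\frac\pi2)$. The function $\omega_k\sin(\cdot)$ is decreasing on this interval. Therefore $\partial_s|\theta-\hat\theta|\le|\partial_sw_k|$ almost everywhere on $s>0$.

For $s<0$ both angles lie within $\frac\pi2$ of $\theta_{k-1}$, where $\omega_k\sin(\cdot)$ is increasing, and the same argument applies with $s$ reversed. Thus
$$|\theta-\hat\theta|\le|s|\sup_{F_k(t)}|\partial_sw_k|\simeq0.$$
One more integration gives $\gamma\simeq\hat\gamma$, and interpolation gives the same for all derivatives. ∎

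## 4. The limit: proof of (a), (b) and (c)

To construct the closed solution, let $\gamma^j$ be the flow of Section 3 with $t_0=-j$.

To construct the noncompact solution, first close the chain by retracing its heights, placing the new tips far away:
$$a_k=a_{2n-k},\qquad C_k=(-1)^{k-1}j\qquad(n<k\le2n).$$
Let $\gamma^j$ be the flow of Section 3 for this chain of $2n$ Grim Reapers, again with $t_0=-j$. The numbers $V$ and $\mu$ are unchanged. The new shifts have $\omega_kC_k>0$, so one value of $b$ serves for all $j$.

In both cases, $T$ and the constants of Proposition 1 are independent of $j$. So are the constants of Proposition 2 for $1\le k\le n$.

**Compactness.** Parametrize $\gamma^j(\cdot,t)$ by arclength $s\in\mathbb R$, measured from $p_0(t)$. The resulting maps $\Gamma=\Gamma^j$ satisfy
$$\Gamma_t=\Gamma_{ss}+\tau\Gamma_s,\qquad \tau=(\kappa\tan\theta)\big|_{s=0}+\int_0^s\kappa^2\,ds.$$
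The formula for $\tau$ follows by differentiating $|\Gamma_s|=1$ and $x(0,t)=0$ in time.

By Proposition 1, $\Gamma^j(0,t)$ and all $s$-derivatives of $\Gamma^j$ are bounded uniformly in $j$, and $\cos\theta\ge\frac12$ at $s=0$. The equation then gives local bounds for all mixed derivatives. By Arzelà–Ascoli, a subsequence converges smoothly on compact subsets of $\mathbb R\times(-\infty,T]$. The limit $\mathcal C_t$ is a complete ancient solution with every $\partial_s^m\kappa$ bounded. Since $|\tau|\le c(1+|s|)$, the flow of $-\tau\partial_s$ restores the parametrization $\gamma_t=\gamma_{ss}$.

**The arcs.** Fix $t$. The fingers $F_1,\dots,F_n$ have lengths between $2$ and $c(1+|t|)$. Also $|x_s|\ge\frac12$ wherever $|x|\le1$. Hence the zeros of $x$ on the limit curve are transversal and are exactly the limits of the zeros on the $\Gamma^j$. In particular, $p_0,\dots,p_n$ converge to successive crossings $P_0,\dots,P_n$. The estimate in (a) follows from (7) and (9), and (b) follows from Proposition 2.

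In the closed case, the period of $\Gamma^j(\cdot,t)$ is the total length of these $n$ fingers. So the limit is closed and consists of exactly these $n$ arcs.

**The ends.** In the noncompact case $C_0=C_{2n}=-j$, so
$$E_0=\exp\big(-v_0(x+j)+v_0^2t\big).$$
Both $E_0$ and $E_1$ are at most $\varepsilon(t)$ on $-j\le x\le0$. Since $E_0(q_0,t)\ge\frac12$, we have $x(q_0,t)<-j$. The arc $-j\le s\le0$ of $\Gamma^j$ therefore lies in $S_0$ and has $-j\le x\le0$. By (9), $x_s\ge\frac12$ on this arc.

As $j\to\infty$, $E_0\to0$ locally uniformly. Thus the whole end $s\le0$ of the limit satisfies
$$x_s\ge\tfrac12,\qquad |y-a_0|+|\theta-\theta_0|\le ME_1\le ce^{\mu t-v_1|x|}. \tag{13}$$
The same argument applies to the other end, with $S_n,E_n,E_{n+1}$ in place of $S_0,E_1,E_0$. This proves (c) and shows that there are no further crossings. ∎

## 5. Proof of (d), (e) and (f)

All three follow from one lemma, a version of the classical monotonicity of total curvature.

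**Lemma 3.** *Let $g=\alpha\sin\theta+\beta\kappa$ with $\alpha,\beta\in\mathbb R$, and let $g^+=\max(g,0)$. For all $t\le T$,*
$$I(t):=\int_{\mathcal C_t}g^+\,ds\le\sum_{k=1}^n\int_{\mathcal G_k}g^+\,ds.$$

*Proof.* The $k$-th arc has length at most $c(1+|t|)$. By (b), it contributes at most $\int_{\mathcal G_k}g^+ds+ce^{\mu t/2}$ to $I(t)$. On the first end, (13) and (F3) give $|g|\le ce^{(\mu t-v_1|x|)/2}$, and similarly on the other end. So the claimed inequality holds up to an error $ce^{\mu t/2}$. It now suffices to show that $I$ is nonincreasing.

Since $g=(\alpha y+\beta\theta)_s$, (1) gives $\Box g=\kappa^2g$. For $\eta>0$, the function $\Phi(g)=\frac12\big(g+\sqrt{g^2+\eta^2}\big)$ is convex and satisfies $g\Phi'(g)\le\Phi(g)$. Hence $h=\Phi(g)$ satisfies $\Box h\le\kappa^2h$. For compactly supported $\phi\ge0$ it follows that
$$\frac d{dt}\int_{\mathcal C_t}\phi h\,ds\le\int_{\mathcal C_t}(\phi_t+\phi_{ss})h\,ds.$$
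Take $\phi=\chi(x/R)$, where $\chi$ is a cutoff function equal to $1$ near $0$ and $R\ge1$. Since the curvature is bounded, $|\phi_t+\phi_{ss}|\le c/R$. Integrate in time, let $\eta\to0$, and then let $R\to\infty$. As $I$ is bounded, we conclude that it is nonincreasing. ∎

**Proof of (d).** Apply the lemma to $g=\kappa$ and $g=-\kappa$, and add. Each Grim Reaper has total curvature $\pi$. ∎

**Proof of (e).** The curvature of $\mathcal G_k$ has the sign of $\theta_k-\theta_{k-1}=\omega_k(a_k-a_{k-1})$. For alternating heights this sign is the same for all $k$, say positive. The lemma with $g=-\kappa$ gives $\kappa\ge0$. If $\kappa$ vanished somewhere, the strong maximum principle would make it vanish identically at all earlier times, contradicting (b). ∎

**Proof of (f).** For increasing heights, $|\kappa|=v_k\sin\theta\le V\sin\theta$ on each $\mathcal G_k$. The lemma with $g=\pm\kappa-V\sin\theta$ gives
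$$|\kappa|\le V\sin\theta\qquad\text{on }\mathcal C_t. \tag{14}$$

To continue past $T$ we use, here only, the standard noncompact form of (F1): a complete curve with all $\partial_s^m\kappa$ bounded has a flow in the same class, which continues as long as $\kappa$ stays bounded ([EH]; see also the appendix of [MR]). The maximum principle holds for bounded functions on such a flow.

The functions $V\sin\theta\pm\kappa$ solve $\Box g=\kappa^2g$, so (14) persists. Thus $|\kappa|\le V$, and the flow exists for all time. The strong maximum principle gives $y_s=\sin\theta>0$, so each curve is a graph over an interval of the $y$-axis.

To identify this interval, fix $T'>T$ and let $J$ be the half-line of parameters that forms the first end at time $T$. By (13), for large $M'$ we have $|y-a_0|\le M'E_1$ on the parabolic boundary of $J\times[T,T']$. By (3), this inequality holds throughout. Points move with speed at most $V$, so $E_1$ still tends to zero along the end. Hence $y\to a_0$ there. In the same way $y\to a_n$ along the other end. ∎
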